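\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hb}{\mathscr{B}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Weighted Da Lio-Rivi\`ere-Wettstein inequality]{A short proof of the weighted Da Lio-Rivi\`ere-Wettstein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

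\begin{abstract}
Han, Qiu and Wang proved that a radial weighted Bergman space satisfies the Da Lio-Rivi\`ere-Wettstein inequality exactly when it contains the Hardy space $H^1$. We give a short proof, in which the embedding of $H^1$ is applied to one explicit family of functions. It needs no Fourier multipliers and no geometric description of Carleson measures. The same argument gives their theorem on the upper half plane and extends the disk theorem to a class of non-radial measures.
\end{abstract}

\maketitle

\section{Introduction}

Da Lio, Rivi\`ere and Wettstein \cite{DRW} found a one-dimensional relative of the Bourgain-Brezis inequality \cite{BB}. In terms of function spaces on the unit disk $\D$, it says that
\[
(B^2(\D)+h^1(\D))\cap \Hol(\D)=A^2(\D),
\]
where $A^2(\D)$ and $B^2(\D)$ are the holomorphic and harmonic Bergman spaces and $h^1(\D)$ is the harmonic Hardy space. Han, Qiu and Wang \cite{HQW} determined the radial weights for which this remains true, and did the same on the upper half plane $\hh$. Here we obtain both of their theorems from one pointwise inequality.

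\subsection{Main results}

Let $\Omega$ be $\D$ or $\hh$, and let $\Hol(\Omega)$ and $\Harm(\Omega)$ denote the holomorphic and the complex-valued harmonic functions on $\Omega$. The space $h^1(\Omega)$ consists of those $h\in\Harm(\Omega)$ for which
\[
\|h\|_{h^1(\D)}=\sup_{0<r<1}\frac1{2\pi}\int_{-\pi}^{\pi}|h(re^{i\theta})|\,d\theta,
\quad\text{respectively}\quad
\|h\|_{h^1(\hh)}=\sup_{y>0}\int_\R|h(x+iy)|\,dx,
\]
is finite, and $H^1(\Omega)=h^1(\Omega)\cap\Hol(\Omega)$ carries the same norm.

For a positive Borel measure $\mu$ on $\Omega$, we write $\|\cdot\|_\mu$ for the norm of $L^2(\Omega,\mu)$. We call $\mu$ a {\it $(1,2)$-Carleson measure with constant $K$} if
\begin{equation}\label{carleson}
\|F\|_\mu\le K\|F\|_{H^1(\Omega)},\quad \forall F\in H^1(\Omega).
\end{equation}
On the disk, set
\[
B^2(\D,\mu)=L^2(\D,\mu)\cap\Harm(\D),\qquad A^2(\D,\mu)=L^2(\D,\mu)\cap\Hol(\D).
\]
The letter $C$ stands for absolute constants, which may change from line to line.

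\begin{theorem}[{\cite[Theorem 1.1]{HQW}}]\label{thm-disk}
Let $\mu$ be a radial measure on $\D$. The equality
\begin{equation}\label{eq-disk}
(B^2(\D,\mu)+h^1(\D))\cap\Hol(\D)=A^2(\D,\mu)
\end{equation}
holds if and only if $\mu$ is a $(1,2)$-Carleson measure. In that case, if $K$ is the constant in \eqref{carleson} and $f=g+h$ with $f\in\Hol(\D)$, $g\in B^2(\D,\mu)$, $h\in h^1(\D)$, then
\begin{equation}\label{ineq-disk}
\|f\|_\mu\le \sqrt2\,\|g\|_\mu+CK\|h\|_{h^1(\D)}.
\end{equation}
\end{theorem}

In \cite{HQW} the measure is also assumed to be {\it boundary-touching}, meaning that its support is not a compact subset of $\D$. We do not need this assumption.

Radial symmetry enters our proof only through the map $\mathcal Q_+$, which sends a harmonic function $\sum_{n\ge0}c_nz^n+\sum_{n\ge1}d_n\bar z^n$ to $\sum_{n\ge 0}c_nz^n$. This gives the following extension.

\begin{corollary}\label{cor-nonradial}
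Let $\mu$ be any measure on $\D$ such that $\mathcal Q_+$ maps $B^2(\D,\mu)$ into $A^2(\D,\mu)$. Then \eqref{eq-disk} holds if and only if $\mu$ is a $(1,2)$-Carleson measure.
\end{corollary}

For non-radial measures, \eqref{eq-disk} is obtained in \cite[\S1.1]{HQW} when $\mathcal Q_+$ is bounded and, in addition, $\sup_{\zeta\in\T}\int_\D|\zeta-z|^{-2}\mu(dz)<\infty$. This last condition already fails for the Lebesgue measure.

On the upper half plane we consider horizontal translation-invariant measures $\mu(dz)=dx\,\Pi(dy)$. Such a measure is {\it boundary-touching} if $\Pi((0,\varepsilon))>0$ for all $\varepsilon>0$. The harmonic Zen-type space $\hb^2(\hh,\mu)$ consists of those $g\in\Harm(\hh)$ for which
\[
\|g\|_{\hb^2(\hh,\mu)}=\sup_{L>0}\|g(\cdot+iL)\|_\mu<\infty.
\]

\begin{theorem}[{\cite[Theorem 1.3]{HQW}}]\label{thm-upper}
Let $\mu$ be a boundary-touching, horizontal translation-invariant measure on $\hh$. The equality
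\begin{equation}\label{eq-upper}
(\hb^2(\hh,\mu)+h^1(\hh))\cap\Hol(\hh)=\hb^2(\hh,\mu)\cap\Hol(\hh)
\end{equation}
holds if and only if $\mu$ is a $(1,2)$-Carleson measure. In that case, if $K$ is the constant in \eqref{carleson} and $f=g+h$ with $f\in\Hol(\hh)$, $g\in\hb^2(\hh,\mu)$, $h\in h^1(\hh)$, then
\begin{equation}\label{ineq-upper}
\|f\|_{\hb^2(\hh,\mu)}\le\sqrt2\,\|g\|_{\hb^2(\hh,\mu)}+CK\|h\|_{h^1(\hh)}.
\end{equation}
\end{theorem}

\subsection{Sketch of the proof}

A function $h\in h^1(\Omega)$ splits as $h=a+\bar b$, where $a$ and $b$ are the holomorphic functions given by \eqref{def-ab} below. Neither of them need be square integrable, but their moduli nearly agree.

\begin{proposition}\label{prop-key}
Let $\mu$ be any $(1,2)$-Carleson measure on $\Omega$, with constant $K$. For every $h\in h^1(\Omega)$,
\begin{equation}\label{key}
\int_\Omega\big||a|^2-|b|^2\big|\,d\mu\le CK^2\|h\|_{h^1(\Omega)}^2.
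\end{equation}
\end{proposition}

If $f=g+h$ is holomorphic, then $-\bar b$ is the anti-holomorphic part of $g$, so $b$ is square integrable. By \eqref{key} so is $a$, and hence so is $f$.

To prove \eqref{key}, we write $|a|^2-|b|^2$ as a double integral over pairs of boundary points $\zeta,\eta$. At each $z\in\Omega$, the kernel is at most a constant times $|F_{\zeta,\eta}(z)|^2$, where $F_{\zeta,\eta}$ is holomorphic and
\[
|F_{\zeta,\eta}(z)|=\frac{|\zeta-\eta|^{1/2}}{|\zeta-z|^{3/4}\,|\eta-z|^{3/4}}.
\]
By scaling, these functions are bounded in $H^1(\Omega)$, and \eqref{carleson} finishes the proof.

The idea of estimating a quadratic form with cancellation on pairs of point masses is not new. It is used in \cite[\S3.1]{DRW}, following \cite{BB}, and it underlies \cite{HQW}. The unweighted inequality
\[
\sum_{n\ge1}\frac{|\widehat h(n)|^2}{n}\le C\|h\|_{L^1(\T)}^2+\sum_{n\ge1}\frac{|\widehat h(-n)|^2}{n}
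\]
is also known from work on Hardy's inequality, see \cite[(1.2)]{Sab} and the references there. Estimates of this shape are close in spirit to Maz'ya's $\Phi$-inequalities \cite{Maz,Sto}.

The step we have not found in earlier work is the pointwise majorization by $|F_{\zeta,\eta}|^2$. In \cite{HQW}, the symmetry of $\mu$ is used first to turn the quadratic form into a Fourier multiplier. The kernel of that multiplier (for radial $\mu$, a multiple of the $\mu$-integral of ours) is then bounded by means of the Carleson-Duren box condition and a lemma of Garnett on Poisson integrals. The half plane further requires a distributional Fourier transform, truncations of $\mu$ and a characterization of $\hb^2(\hh,\mu)$. Estimating before integrating makes all of these steps unnecessary.

The weighted Bourgain-Brezis-type inequality from which \cite{HQW} derives Theorem \ref{thm-disk} now comes out as a consequence. To state it, put $m_n=\int_\D|z|^{2|n|}\mu(dz)$ for $n\in\Z$. Let $H_\mu(\T)$ be the space of formal Fourier series $v$ with $\|v\|_{H_\mu(\T)}^2=\sum_n m_n|\widehat v(n)|^2<\infty$, and let $\|\cdot\|_*$ be the norm of the sum space $H_\mu(\T)+L^1(\T)$. Let $\mathcal A_\mu$ and $\mathcal H$ be the Fourier multipliers with symbols $m_n^{-1/2}$ and $\sgn(n)$.

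\begin{corollary}[{\cite[Theorem 1.4]{HQW}}]\label{cor-BB}
A finite radial boundary-touching measure $\mu$ on $\D$ is a $(1,2)$-Carleson measure if and only if, for some $C_\mu>0$,
\begin{equation}\label{BB}
\|u\|_{L^2(\T)}\le C_\mu\big(\|\mathcal A_\mu u\|_*+\|\mathcal H\mathcal A_\mu u\|_*\big),\quad\forall u\in C^\infty(\T).
\end{equation}
\end{corollary}

\section{Preliminaries on Carleson measures and Poisson integrals}

A $(1,2)$-Carleson measure is finite on $\D$ and locally finite on $\hh$, as one sees by taking $F=1$ and $F=(z+i)^{-2}$ in \eqref{carleson}. Thus Tonelli's theorem is available below. The next lemma gives the necessity in both theorems.

\begin{lemma}\label{lem-nec}
If $H^1(\Omega)\subset L^2(\Omega,\mu)$, then $\mu$ is a $(1,2)$-Carleson measure.
\end{lemma}

\begin{proof}
A sequence converging in $H^1(\Omega)$ converges pointwise, and a sequence converging in $L^2(\Omega,\mu)$ has a subsequence converging $\mu$-almost everywhere. So the inclusion has closed graph and is therefore bounded.
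\end{proof}

For $z=x+iy\in\Omega$ and $\zeta\in\partial\Omega$, define
\begin{align}
k_\zeta(z)&=\frac{\zeta+z}{\zeta-z}=\frac{1-|z|^2+2i\im(\bar\zeta z)}{|\zeta-z|^2} &&\text{if }\Omega=\D,\label{k-disk}\\
k_\zeta(z)&=\frac{1}{\pi i(\zeta-z)}=\frac{y+i(x-\zeta)}{\pi|\zeta-z|^2} &&\text{if }\Omega=\hh.\label{k-upper}
\end{align}
In both cases $\re k_\zeta$ is the Poisson kernel. By the classical representation theorem (see \cite[Chapter I, \S3]{Gar}), every $h\in h^1(\Omega)$ equals $\int\re k_\zeta\,\nu(d\zeta)$ for a unique complex measure $\nu$ on $\partial\Omega$, whose total variation is $\|\nu\|=\|h\|_{h^1(\Omega)}$. Hence $h=a+\bar b$ with the holomorphic functions
\begin{equation}\label{def-ab}
a(z)=\frac12\int k_\zeta(z)\,\nu(d\zeta),\qquad b(z)=\frac12\int k_\zeta(z)\,\bar\nu(d\zeta).
\end{equation}
Multiplying out, we get at every point of $\Omega$
\[
|a|^2-|b|^2=\frac14\iint\big(k_\zeta\overline{k_\eta}-\overline{k_\zeta}k_\eta\big)\,\nu(d\zeta)\bar\nu(d\eta)
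=\frac i2\iint\im\big(k_\zeta\overline{k_\eta}\big)\,\nu(d\zeta)\bar\nu(d\eta).
\]
By Tonelli's theorem,
\begin{equation}\label{reduction}
\int_\Omega\big||a|^2-|b|^2\big|\,d\mu\le\frac12\,\|h\|_{h^1(\Omega)}^2\,\sup_{\zeta\ne\eta}\int_\Omega\big|\im\big(k_\zeta\overline{k_\eta}\big)\big|\,d\mu .
\end{equation}
So Proposition \ref{prop-key} will follow once the supremum is bounded by $CK^2$. For this we use the scaling identity
\begin{equation}\label{scaling}
\int_\R\frac{\alpha^{1/2}\,dt}{|t^2-\alpha^2|^{3/4}}=\int_\R\frac{ds}{|s^2-1|^{3/4}}<\infty,\quad\forall\alpha>0.
\end{equation}

\section{The disk case}

\subsection{The derivation of Theorem \ref{thm-disk} from Proposition \ref{prop-key}}\label{sec-derive}

If \eqref{eq-disk} holds, then $H^1(\D)\subset A^2(\D,\mu)$ and Lemma \ref{lem-nec} applies.

Conversely, let $\mu$ be a radial $(1,2)$-Carleson measure. The inclusion $\supset$ in \eqref{eq-disk} is trivial, so it is enough to prove \eqref{ineq-disk}. The constant function $h(0)$ satisfies $\|h(0)\|_\mu\le K\|h\|_{h^1(\D)}$, and $\|h-h(0)\|_{h^1(\D)}\le2\|h\|_{h^1(\D)}$. We may therefore subtract it from both $f$ and $h$, and assume that $h(0)=0$. Then $b(0)=\overline{h(0)}/2=0$.

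The function $G=f-a$ is holomorphic, and
\[
f=G+a,\qquad g=G-\bar b.
\]
The mean of $Gb$ over any circle $|z|=r$ is $G(0)b(0)=0$. Hence $|g|^2$ and $|G|^2+|b|^2$ have the same mean over each such circle. Since $\mu$ is radial,
\begin{equation}\label{pythagoras}
\|g\|_\mu^2=\|G\|_\mu^2+\|b\|_\mu^2 .
\end{equation}
Proposition \ref{prop-key} gives $\|a\|_\mu\le\|b\|_\mu+CK\|h\|_{h^1(\D)}$. Therefore
\begin{equation}\label{final}
\|f\|_\mu\le\|G\|_\mu+\|b\|_\mu+CK\|h\|_{h^1(\D)}\le\sqrt2\,\|g\|_\mu+CK\|h\|_{h^1(\D)},
\end{equation}
which is \eqref{ineq-disk}. \qed

\subsection{The proof of Proposition \ref{prop-key} on the disk}

Fix distinct $\zeta,\eta\in\T$. Using principal branches, define the holomorphic function
\[
F(z)=|\zeta-\eta|^{1/2}(1-\bar\zeta z)^{-3/4}(1-\bar\eta z)^{-3/4},\quad z\in\D.
\]
Since $1-|z|$ is at most each of $|\zeta-z|$ and $|\eta-z|$, we have $1-|z|^2\le2|\zeta-z|^{1/2}|\eta-z|^{1/2}$. So \eqref{k-disk} yields
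\begin{equation}\label{pointwise}
\big|\im\big(k_\zeta(z)\overline{k_\eta(z)}\big)\big|
=\frac{2(1-|z|^2)\,\big|\im\big((\bar\zeta-\bar\eta)z\big)\big|}{|\zeta-z|^2\,|\eta-z|^2}\le4|F(z)|^2.
\end{equation}

Next we bound $\|F\|_{H^1(\D)}$. After a rotation we may assume that $\{\zeta,\eta\}=\{e^{i\alpha},e^{-i\alpha}\}$ with $0<\alpha\le\pi/2$. For $0<r<1$ and $|t|\le3\pi/2$,
\[
|1-re^{it}|\ge\tfrac12|1-e^{it}|=|\sin(t/2)|\ge|t|/8 .
\]
Taking $t=\theta\pm\alpha$ and using $|\zeta-\eta|\le2\alpha$, we obtain
\[
|F(re^{i\theta})|\le\frac{32\,\alpha^{1/2}}{|\theta^2-\alpha^2|^{3/4}},\quad|\theta|\le\pi.
\]
Thus $\|F\|_{H^1(\D)}\le C$ by \eqref{scaling}. Now \eqref{pointwise} and \eqref{carleson} give
\[
\int_\D\big|\im\big(k_\zeta\overline{k_\eta}\big)\big|\,d\mu\le4\|F\|_\mu^2\le CK^2,
\]
and \eqref{key} follows from \eqref{reduction}. \qed

\medskip
Theorem \ref{thm-disk} is now proved.

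\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-nonradial}]
In \S\ref{sec-derive}, radial symmetry served only to obtain \eqref{pythagoras}. Since $b(0)=0$ there, $G=\mathcal Q_+g$, and this lies in $L^2(\D,\mu)$ by hypothesis. Then $\bar b=G-g$ lies in $L^2(\D,\mu)$. So does $a$, by Proposition \ref{prop-key}, and so does $f=G+a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-BB}]
For each $\rho\in(0,1)$ we have $m_n\ge\rho^{2|n|}\mu(\{|z|\ge\rho\})$, and the last factor is positive. Hence every $v\in H_\mu(\T)$ has a harmonic extension
\[
\sum_{n\ge0}\widehat v(n)z^n+\sum_{n\ge1}\widehat v(-n)\bar z^n,\quad z\in\D,
\]
whose norm in $B^2(\D,\mu)$ equals $\|v\|_{H_\mu(\T)}$. The same formula maps $L^1(\T)$ contractively into $h^1(\D)$.

Let $\mu$ be a $(1,2)$-Carleson measure. By \eqref{ineq-disk}, there is a constant $C_\mu$ such that $\|w\|_{H_\mu(\T)}\le C_\mu\|w\|_*$ whenever $w\in H_\mu(\T)$ has spectrum in $\{n\ge0\}$. By conjugation, the same holds for spectrum in $\{n\le0\}$. Applying this to $w=v\pm\mathcal Hv$ with $v=\mathcal A_\mu u$, we get
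\[
\|u\|_{L^2(\T)}=\|v\|_{H_\mu(\T)}\le\frac12\sum_\pm\|v\pm\mathcal Hv\|_{H_\mu(\T)}\le C_\mu\big(\|v\|_*+\|\mathcal Hv\|_*\big).
\]

Conversely, assume \eqref{BB} and take $u=\mathcal A_\mu^{-1}p$, where $p$ is a holomorphic polynomial. Since $\mathcal Hp=p-p(0)$, we get $\|p\|_\mu\le3C_\mu\|p\|_{H^1(\D)}$. The density of polynomials in $H^1(\D)$ and Fatou's lemma then give \eqref{carleson}.
\end{proof}

\section{The upper half plane case}

For a function $u$ on $\hh$ and $y>0$, write $u_y(x)=u(x+iy)$. We use the classical fact that $\int_\R\Phi_y\,dx=0$ for all $\Phi\in H^1(\hh)$ and $y>0$ (see \cite[Chapter II, \S3]{Gar}). It replaces the mean value property on circles, and the following lemma allows us to apply it.

\begin{lemma}\label{lem-lines}
Let $\mu(dz)=dx\,\Pi(dy)$ be boundary-touching and let $g\in\hb^2(\hh,\mu)$. Then $\sup_{y>2\varepsilon}\|g_y\|_{L^2(\R)}<\infty$ for every $\varepsilon>0$.
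\end{lemma}

\begin{proof}
Put $N(y)=\|g_y\|_{L^2(\R)}^2$. Let $y>2\varepsilon$ and $0<s<\varepsilon$. Apply the sub-mean value inequality for $|g|^2$ on the disk with center $x+iy$ and radius $\varepsilon$, enlarge the disk to a square, and integrate in $x$. This gives
\[
N(y)\le\frac2{\pi\varepsilon}\int_{y-\varepsilon}^{y+\varepsilon}N(t)\,dt\le\frac2{\pi\varepsilon}\int_{y-2\varepsilon}^{y+\varepsilon}N(s+L)\,dL .
\]
Integrating over $s\in(0,\varepsilon)$ against $\Pi$, we find $\Pi((0,\varepsilon))\,N(y)\le\frac6\pi\|g\|_{\hb^2(\hh,\mu)}^2$.
\end{proof}

\subsection{The derivation of Theorem \ref{thm-upper} from Proposition \ref{prop-key}}

By Fatou's lemma, $\hb^2(\hh,\mu)\subset L^2(\hh,\mu)$. So \eqref{eq-upper} implies $H^1(\hh)\subset L^2(\hh,\mu)$, and Lemma \ref{lem-nec} applies.

Conversely, let $\mu$ be a $(1,2)$-Carleson measure. Again it is enough to prove \eqref{ineq-upper}. As before, put $G=f-a$, so that $g=G-\bar b$. By \eqref{k-upper}, \eqref{def-ab} and Minkowski's inequality,
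\[
\|b_y\|_{L^2(\R)}\le\frac{\|\nu\|}{2\sqrt{\pi y}}.
\]
By Lemma \ref{lem-lines}, the norms $\|G_y\|_{L^2(\R)}$ of the function $G=g+\bar b$ are also bounded for $y>\delta$, for every $\delta>0$. Hence $(Gb)(\cdot+i\delta)\in H^1(\hh)$ for every $\delta>0$, and so $\int_\R G_yb_y\,dx=0$ for every $y>0$. It follows that
\begin{equation}\label{pythagoras-lines}
\|g_y\|_{L^2(\R)}^2=\|G_y\|_{L^2(\R)}^2+\|b_y\|_{L^2(\R)}^2,\quad\forall y>0.
\end{equation}

For $L>0$, let $\mu_L$ be the image of $\mu$ under $z\mapsto z+iL$. It is a $(1,2)$-Carleson measure with constant $K$, because $\|F(\cdot+iL)\|_{H^1(\hh)}\le\|F\|_{H^1(\hh)}$. Integrating \eqref{pythagoras-lines} gives \eqref{pythagoras} with $\mu_L$ in place of $\mu$. Exactly as in \eqref{final}, Proposition \ref{prop-key} now yields
\[
\|f\|_{\mu_L}\le\sqrt2\,\|g\|_{\mu_L}+CK\|h\|_{h^1(\hh)}.
\]
Taking the supremum over $L>0$ proves \eqref{ineq-upper}. \qed

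\subsection{The proof of Proposition \ref{prop-key} on the upper half plane}

Fix distinct $\zeta,\eta\in\R$ and set
\[
F(z)=|\zeta-\eta|^{1/2}(z-\zeta)^{-3/4}(z-\eta)^{-3/4},\quad z=x+iy\in\hh.
\]
Since $y\le|\zeta-z|^{1/2}|\eta-z|^{1/2}$, formula \eqref{k-upper} gives
\[
\big|\im\big(k_\zeta(z)\overline{k_\eta(z)}\big)\big|=\frac{y\,|\zeta-\eta|}{\pi^2|\zeta-z|^2\,|\eta-z|^2}\le|F(z)|^2.
\]
To bound $\|F\|_{H^1(\hh)}$, translate so that $\{\zeta,\eta\}=\{\alpha,-\alpha\}$ with $\alpha>0$. Then
\[
|F(x+iy)|\le\frac{(2\alpha)^{1/2}}{|x^2-\alpha^2|^{3/4}},
\]
so $\|F\|_{H^1(\hh)}\le C$ by \eqref{scaling}. By \eqref{carleson}, the supremum in \eqref{reduction} is at most $CK^2$, and \eqref{key} follows. \qed

\end{document}
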